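\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fm}{\mathbb{F}_{q^m}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nkdm}{[n,k,d]_{q^m/q}}

\title{The dimension and the length of linear rank-metric intersecting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear rank-metric code is intersecting if no two of its nonzero codewords have trivially intersecting supports. We prove that, for every $q$, an $\Fm$-linear intersecting code has dimension at most $m/2+13m^{5/6}$. Gabidulin codes reach dimension $\lfloor (m+1)/2\rfloor$, so this determines the largest dimension asymptotically. We also show that a nondegenerate intersecting code of dimension $k$ has length at most $2m-2k/3+1$, as soon as $q$ exceeds a threshold depending only on $k$. The best previous bound was $2m-\lfloor k/2\rfloor-2$.
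\end{abstract}

\maketitle

\section*{Introduction}

Bartoli, Borello, Marino and Scotti \cite{BBMS} carried the classical notion of intersecting code over to the rank metric. They call an $\Fm$-linear code \emph{intersecting} when the rank supports of any two nonzero codewords have a nonzero vector in common, and they show that these are exactly the linear $2$-frameproof codes for the rank metric. Over the fixed extension $\Fm/\Fq$, the intersecting property restricts both the dimension and the length of a nondegenerate code, and it is a basic problem to find out by how much.

By \cite{BBMS}, a nondegenerate $\nkdm$ intersecting code with $k\geq2$ satisfies $k\leq d$ and
$$2k-1\leq n\leq 2m-3,$$
and such codes exist whenever $2k-1\leq n\leq 2m-2k+1$. The remaining lengths form what is called there the gray area. Borello, Polverino and Zullo \cite{BPZ} narrowed it by means of evasive subspaces. For $k\geq3$ they proved
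\begin{equation}\label{eq:BPZ}
d\geq n-m+2,\qquad km\leq n(2m-n-1),\qquad n\leq 2m-\lfloor k/2\rfloor-2,
\end{equation}
and they attained $n=2m-3$ for $k=3$ and even $m\geq6$. Intersecting matrix codes were studied afterwards by Borello, Scotti and Vila \cite{BSV}. As for the dimension, the constructions of \cite{BBMS} stop at $k=\lfloor(m+1)/2\rfloor$. The bounds above, combined with the Singleton bound, only give $k\leq\frac{\sqrt5-1}{2}\,m+O(1)$.

\medskip

In this paper we determine the largest dimension up to a term of lower order. We prove that, for every prime power $q$, every $\nkdm$ intersecting code satisfies
$$km\leq 2d(m-d)+13m^{11/6},\qquad\text{and hence}\qquad k\leq \frac m2+13m^{5/6}$$
(Theorem \ref{thm:dimension}). The constant $1/2$ is optimal. For nondegenerate codes the first inequality also improves the length bounds in \eqref{eq:BPZ}, whenever $k$ is proportional to $m$ and $m$ is large (Corollary \ref{cor:length}). Our second result holds for every $m$, but it requires a large base field: if $q\geq k^{3k^2}$, then
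$$n\leq 2m-\frac{2k}{3}+1$$
(Theorem \ref{thm:length}). This is stronger than the last bound in \eqref{eq:BPZ} for all $k\geq19$.

Both proofs start from the geometric characterization in \cite{BBMS}. It forces many linear relations among the vectors of the associated $q$-system, whereas a large minimum distance allows only few. For the dimension, we puncture the code at random and multiply the relations by the powers of a generator of $\Fm$. Their coefficients then span subspaces from a family small enough for a union bound. For the length, we count relations through the tangent spaces of a determinantal variety.

We do not prove the exact bound $k\leq\lfloor(m+1)/2\rfloor$, and our error term is small only for very large $m$. Nor do we close the gray area. Question \ref{q:singleton} states the inequality that both theorems suggest.

\bigskip

\noindent\textbf{Outline.} Section \ref{sec:background} fixes the notation and recalls what we need on $q$-systems. Section \ref{sec:flags} contains the lemmas on progressions and random flags, from which the bound on the dimension is derived in Section \ref{sec:dimension}. Section \ref{sec:length} is devoted to the length.

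\section{Background}\label{sec:background}

Unless stated otherwise, subspaces, dimensions and tensor products are taken over $\Fq$.

\subsection{Rank-metric codes and $q$-systems}

The \emph{support} of a vector of $\Fm^n$ is the row space of the $m\times n$ matrix obtained by expanding its entries in a basis of $\Fm$. Its \emph{rank} is the dimension of its support. An $\nkdm$ \emph{code} is a $k$-dimensional $\Fm$-subspace of $\Fm^n$ whose minimum nonzero rank is $d$. It is \emph{nondegenerate} if the columns of a generator matrix $G$ are $\Fq$-linearly independent. Every code is equivalent to a nondegenerate one padded with zeros, and this reduction affects neither $k$, nor $d$, nor the intersecting property.

The $q$-\emph{system} of a nondegenerate code is the $n$-dimensional subspace $U$ of $V=\Fm^k$ spanned by the columns of $G$; see \cite{ABNR}. We identify the codeword $xG$ with the $\Fm$-linear form $c\colon V\to\Fm$, $v\mapsto xv$. Its rank is $\dim c(U)$.

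\begin{theorem}[{\cite[Theorems 3.4 and 4.2]{BBMS}}]\label{thm:known}
A nondegenerate $\nkdm$ code is intersecting if and only if there are no $\Fm$-hyperplanes $H_1,H_2$ of $V$ with $U=(U\cap H_1)+(U\cap H_2)$. In that case $k\leq d\leq m$.
\end{theorem}

From now on, $\C$ is a nondegenerate $\nkdm$ intersecting code with $k\geq2$, and $U$ is its $q$-system. We put
$$r=m-d+1.$$
We fix a codeword of rank $d$ and let $K$ be the intersection of its kernel with $U$. Thus $\dim K=n-d$.

\subsection{Products and relations}

For subspaces $E\subseteq\Fm$ and $X\subseteq V$, let $EX$ be the span of all products $\lambda u$ with $\lambda\in E$ and $u\in X$. The product of two subspaces of $\Fm$ is defined in the same way.

\begin{definition}
A \emph{relation} in $E\otimes X$ is an element of the kernel of the multiplication map $E\otimes X\to EX$. The same terminology is used in quotients of $V$ by $\Fm$-subspaces.
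\end{definition}

Let $\Tr\colon\Fm\to\Fq$ be the trace, and let $E^\perp$ be the orthogonal of $E$ for the trace form. The map $c\mapsto\Tr\circ c$ is a bijection from $\C$ onto the $\Fq$-dual of $V$, and
\begin{equation}\label{eq:trace}
c(X)\subseteq E^\perp\quad\Longleftrightarrow\quad \Tr\circ c\ \text{ vanishes on }EX.
\end{equation}

The next lemma collects standard facts. Part (1) is a form of the Singleton bound, and for part (2) see also \cite{ABNR}.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item If $\dim E\geq r$, then $EU=V$. In particular $km\leq rn$.
\item Every subspace $X\subseteq V$ with $\dim X\leq m$ is mapped injectively by some $c\in\C$.
\item We have $c(K)\neq c(U)$ for every nonzero $c\in\C$, and $n\leq m+d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $EU\neq V$, then \eqref{eq:trace} gives a nonzero codeword of rank at most $m-\dim E<d$.

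(2) A random $c$ vanishes at a given nonzero vector with probability $q^{-m}$, and $X$ has fewer than $q^m$ nonzero vectors.

(3) If $c(K)=c(U)$, then $U=K+(U\cap\ker c)$, against Theorem \ref{thm:known}. If $\dim K\geq m$, then (2) gives a codeword with $c(K)=\Fm=c(U)$. Hence $n-d\leq m-1$.
\end{proof}

\section{Progressions and random flags}\label{sec:flags}

\subsection{Progressions}

Fix $\alpha$ with $\Fm=\Fq(\alpha)$, and let $P_j=\langle1,\alpha,\dots,\alpha^j\rangle_{\Fq}$.

\begin{definition}
A \emph{progression} is a subspace of the form $\mu P_j$, with $\mu\in\Fm$ and $j\geq0$. For a subspace $A\subseteq\Fm$ we put $\partial A=\dim(A+\alpha A)-\dim A$.
\end{definition}

The induction in the next proof is familiar from linear analogues of Vosper's theorem; compare \cite{BSZ}.

\begin{lemma}\label{lem:few}
For an integer $g\geq1$, at most $q^{2mg}$ subspaces $A\subseteq\Fm$ satisfy $\partial A\leq g$.
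\end{lemma}

\begin{proof}
There are at most $mq^m\leq q^{2m}$ progressions, and $\{0\}$ and $\Fm$ are among them. So it suffices to show that every $A\neq\Fm$ is a sum of $\partial A$ progressions. This is clear for $A=\{0\}$. Otherwise $\partial A\geq1$, and $A'=A\cap\alpha^{-1}A$ has dimension $\dim A-\partial A$. By induction on the dimension, $A'$ is a sum of $\partial A'$ progressions, and then so is $A'+\alpha A'$. The latter is a subspace of $A$ of codimension $\partial A-\partial A'$, and we add this many progressions of dimension one.
\end{proof}

We now show that the minimum distance forces $AU$ to be large, even when $\dim A<r$. The use of a subspace of minimal ratio is borrowed from Petridis \cite{Petridis}.

\begin{lemma}\label{lem:expansion}
Let $B$ be a sum of two progressions with $\dim B\leq r$. Every subspace $A\subseteq B$ satisfies
$$\dim AU\geq\frac{km}{r+\sqrt{2r}}\,\dim A.$$
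\end{lemma}

\begin{proof}
Assume $A\neq\{0\}$, and choose a nonzero $A_0\subseteq A$ minimizing $\nu=\dim A_0U/\dim A_0$. Suppose that $E\subseteq\Fm$ satisfies $\dim EU\leq\nu\dim E$, and let $\mu\neq0$. Minimality gives $\dim(E\cap\mu A_0)U\geq\nu\dim(E\cap\mu A_0)$. Hence
$$\dim(E+\mu A_0)U\leq\dim EU+\dim A_0U-\dim(E\cap\mu A_0)U\leq\nu\dim(E+\mu A_0).$$
Writing $\ell_j=\dim P_jA_0$, we obtain by induction that $\dim P_jA_0U\leq\nu\ell_j$ for all $j\geq0$.

Put $P_{-1}=\{0\}$ and $\ell_{-1}=0$. Multiplication by $\alpha$ induces a surjection from $P_jA_0/P_{j-1}A_0$ onto $P_{j+1}A_0/P_jA_0$, so the differences $\ell_j-\ell_{j-1}$ do not increase. Let $J$ be minimal with $\ell_J\geq r$. Then $\ell_J\leq\dim P_JB\leq r+2J$. If $J\geq1$, we also have $\ell_J\leq\ell_{J-1}+\ell_{J-1}/J\leq r+r/J$. In all cases $\ell_J\leq r+\sqrt{2r}$. Lemma \ref{lem:basic}(1) now gives $km\leq\nu(r+\sqrt{2r})$, and we conclude because $\dim AU\geq\nu\dim A$.
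\end{proof}

The intersecting property pushes in the opposite direction: it produces relations in punctured systems.

\begin{lemma}\label{lem:relations}
Let $D$ be a positive integer with $2D<m-d$. Let $U'\subseteq U$ be a subspace of dimension $2d+3D$ such that $U'+K=U$. Then there are a sum $B$ of two progressions, with $\dim B\leq r$, and a space of relations $\mS\subseteq B\otimes U'$ such that
$$\dim\mS\geq D^2\qquad\text{and}\qquad\dim(\mS+\alpha\mS)\leq\dim\mS+D.$$
\end{lemma}

\begin{proof}
Put $e=m-d-2D$, $E=P_{e-1}$ and $K'=K\cap U'$. Then $\dim E^\perp=d+2D$ and $\dim K'=d+3D$. Let $\mD=\{c\in\C:c(U')\subseteq E^\perp\}$. No $c\in\mD$ satisfies $c(K')=E^\perp$. Indeed, such a $c$ would be nonzero and would satisfy $c(U)=c(K)+c(U')=c(K)$, against Lemma \ref{lem:basic}(3). Therefore $\mD$ is the union of the subspaces
$$\mD_\lambda=\{c\in\C:\Tr\circ c\text{ vanishes on }EU'+\lambda K'\},\qquad\lambda\in\Fm\setminus E.$$
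Since $\mD_\lambda$ depends only on $\lambda+E$, there are fewer than $q^{d+2D}$ of them, and one has codimension less than $d+2D$ in $\mD$. For this $\lambda$, the image of $\lambda K'$ in $V/EU'$ has dimension less than $d+2D$. So there is a $D$-dimensional subspace $Y\subseteq K'$ with $\lambda Y\subseteq EU'$.

Fix a basis of $U'$ extending one of $Y$. We view the elements of $\Fq[t]\otimes U'$ as vectors of polynomials, which can be evaluated at $\alpha$ to give elements of $\Fm\otimes U'$. For each basis vector $u$ of $Y$, choose $w(u)\in\Fq[t]\otimes U'$ of degree less than $e$ such that $\lambda\otimes u-w(u)(\alpha)$ is a relation. Extend $w$ to an $\Fq[t]$-linear map on $\Fq[t]\otimes Y$, and set
$$\mS=\{\lambda u(\alpha)-w(u)(\alpha):u\in\Fq[t]\otimes Y,\ \deg u\leq D\}.$$
This is a space of relations in $B\otimes U'$, where $B=P_{e-1+D}+\lambda P_D$ has dimension at most $e+2D+1=r$. Passing to $\mS+\alpha\mS$ amounts to allowing $\deg u=D+1$, which adds at most $D$ to the dimension.

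To see that $\dim\mS=(D+1)D$, suppose that $\lambda u(\alpha)=w(u)(\alpha)$ for some nonzero $u$ of degree at most $D$. The greatest common divisor of the coordinates of $u$ does not vanish at $\alpha$, so we may assume that it is $1$. The $2\times2$ minors of the pair $(u,w(u))$ vanish at $\alpha$ and have degree at most $2D+e-1<m$. Hence they are zero, and $w(u)=pu$ for a polynomial $p$, necessarily of degree less than $e$. Then $\lambda=p(\alpha)\in E$, a contradiction.
\end{proof}

\subsection{Random flags}

A \emph{random flag of length $N$} in a space is a chain of subspaces $X_0\subset X_1\subset\dots\subset X_N$ with $\dim X_i=i$, chosen uniformly. Our first lemma says that $AX_i$ keeps growing along such a flag, simultaneously for all the relevant $A$.

\begin{lemma}\label{lem:growth}
Let $N<n$, $D\geq2$, $g$ and $s$ be positive integers, and take a random flag of length $N$ in $U$. With probability at least $1-Nq^{2mg+2s-sD/4}$, the inequality
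$$\dim AX_i-\dim AX_{i-s}\geq\frac{sD}{4n}\dim A$$
holds for all $s\leq i\leq N$ and all subspaces $A\subseteq\Fm$ with $\partial A\leq g$ and $\dim AU\geq(N+D)\dim A$.
\end{lemma}

\begin{proof}
Fix such an $A\neq\{0\}$, and condition on $X_0,\dots,X_j$ for some $j<N$. Call $u\in U$ \emph{slow} if
$$\dim(Au+AX_j)-\dim AX_j\leq \frac{D}{2n}\dim A.$$
Let $\gamma$ be the codimension in $U$ of the span of the slow vectors. Completing a basis of this span made of slow vectors to a basis of $U$, we find
$$D\dim A\leq\dim AU-\dim AX_j\leq\frac D2\dim A+\gamma\dim A.$$
Hence $\gamma\geq D/2$. Now $X_{j+1}$ is obtained by adjoining a uniform vector of $U\setminus X_j$, and this vector is slow with probability at most $2q^{-D/2}$. The probability that at least $s/2$ of $s$ given consecutive steps are slow is therefore at most $2^s(2q^{-D/2})^{s/2}\leq q^{2s-sD/4}$. Outside this event the inequality holds. We finish with a union bound over $i$ and $A$, using Lemma \ref{lem:few}.
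\end{proof}

The second lemma extracts from a space of relations some subspaces $A$ for which $AX_i$ hardly grows. Its main step is an averaged version, valid over any finite field, of an argument of Flanders on spaces of matrices of bounded rank \cite{Flanders}. For a linear form $\xi$ on a subspace $X$, we also write $\xi$ for the induced map $\Fm\otimes X\to\Fm$.

\begin{lemma}\label{lem:stall}
Let $U'\subseteq U$ have dimension $N$, let $\mS\subseteq\Fm\otimes U'$ be a space of relations, and take a random flag of length $N$ in $U'$. For $1\leq i\leq N$, put
$$\mS_i=\mS\cap(\Fm\otimes X_i)\qquad\text{and}\qquad A_i=\xi_i(\mS_i),$$
where $\xi_i$ is a linear form on $X_i$ with kernel $X_{i-1}$. Then
\begin{equation}\label{eq:sums}
\sum_{i=1}^N\dim A_i=\dim\mS,\qquad\sum_{i=1}^N\partial A_i\leq\dim(\mS+\alpha\mS)-\dim\mS,
\end{equation}
and, for every positive integer $s$,
\begin{equation}\label{eq:stall}
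\EE\sum_{s<i\leq N}\big(\dim A_iX_i-\dim A_iX_{i-s}\big)\leq(s^2+N)m.
\end{equation}
\end{lemma}

\begin{proof}
The equality in \eqref{eq:sums} follows from $A_i\cong\mS_i/\mS_{i-1}$, where $\mS_0=\{0\}$. The inequality follows by applying this equality to $\mS+\alpha\mS$, whose $i$-th subspace contains $A_i+\alpha A_i$.

Put $e_i=\EE\dim A_i\in[0,m]$, and let $i\geq2$. Given $X_i$, choose a uniform basis $\xi,\eta_2,\dots,\eta_i$ of its dual. We may take $\xi_i=\xi$. For each $\eta=\eta_j$ we have
$$\eta(\mS_i)\cap A_i\supseteq\eta\big(\mS_i\cap\ker(\eta-\xi)\big).$$
The pair $(\eta-\xi,\eta)$ is uniform among the linearly independent pairs of forms on $X_i$. Hence the right-hand side has the same distribution as $A_{i-1}$, while $\eta(\mS_i)$ has the same distribution as $A_i$. It follows that
$$0\leq\EE\dim\big((\eta(\mS_i)+A_i)/A_i\big)\leq e_i-e_{i-1}.$$
In particular, $(e_i)$ is nondecreasing. The subspace $\mT_i=\mS_i\cap(A_i\otimes X_i)$ is the kernel of the natural map from $\mS_i$ to $\prod_{j=2}^i(\eta_j(\mS_i)+A_i)/A_i$. Therefore
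\begin{equation}\label{eq:flanders}
\EE\dim(\mS_i/\mT_i)\leq N(e_i-e_{i-1}).
\end{equation}

Now let $i>s$. The image of $\mS_i$ in $\Fm\otimes(X_i/X_{i-s})$ has dimension $\sum_{i-s<j\leq i}\dim A_j$. The image of $\mT_i$ has codimension at most $\dim(\mS_i/\mT_i)$ in it. Since $\mT_i$ consists of relations, its image lies in the kernel of the surjection $A_i\otimes(X_i/X_{i-s})\to A_iX_i/A_iX_{i-s}$. Thus
$$\dim A_iX_i-\dim A_iX_{i-s}\leq s\dim A_i-\sum_{i-s<j\leq i}\dim A_j+\dim(\mS_i/\mT_i).$$
By \eqref{eq:flanders}, the expectation of the right-hand side is at most $s(e_i-e_{i-s})+N(e_i-e_{i-1})$. Summing over $i$ and telescoping gives \eqref{eq:stall}.
\end{proof}

\section{Bounds on the dimension}\label{sec:dimension}

We now compare the two estimates along one random flag.

\begin{theorem}\label{thm:dimension}
For every prime power $q$, an $\nkdm$ rank-metric intersecting code satisfies
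$$km\leq2d(m-d)+13m^{11/6}.$$
\end{theorem}

\begin{proof}
We may assume that the code is nondegenerate and that $k\geq2$. Put $a=m-d$ and $x=m^{1/6}$, and suppose that $km>2da+13x^{11}$.

We first check that the parameters are in the range of our lemmas. Since $k\leq d$, the assumption forces $a<m/2$. By Lemma \ref{lem:basic} we have $n\leq2m$ and
$$km\leq(a+1)(2d+a)\leq2da+a^2+2m.$$
Hence $a^2>11x^{11}$. Together with $a<x^6/2$, this gives $x>44$ and $a>22x^5$. Set
$$D=\lceil6x^5\rceil,\qquad N=2d+3D,\qquad s=\lceil x^3\rceil,\qquad g=\lceil x\rceil.$$
Then $2D<a$, $N+D\leq3m$ and $r+\sqrt{2r}\leq a+2\sqrt m$. Consequently
$$(N+D)(r+\sqrt{2r})\leq2da+2Dm+6m^{3/2}\leq2da+12x^{11}+2x^6+6x^9<km.$$
So Lemma \ref{lem:expansion} gives
\begin{equation}\label{eq:expands}
\dim AU\geq(N+D)\dim A
\end{equation}
whenever $A$ is contained in a sum of two progressions of dimension at most $r$. Taking $A=\Fq$ shows that $N<n$.

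To each $N$-dimensional subspace $U'\subseteq U$ with $U'+K=U$, attach a space of relations $\mS(U')$ as in Lemma \ref{lem:relations}. If $U'+K\neq U$, put $\mS(U')=\{0\}$. Take a random flag of length $N$ in $U$, define $A_1,\dots,A_N$ from $\mS(X_N)$ as in Lemma \ref{lem:stall}, and consider the nonnegative random variable
$$\Sigma=\sum_{s<i\leq N}\big(\dim A_iX_i-\dim A_iX_{i-s}\big).$$
Given $X_N$, the flag is a random flag in $X_N$. Hence \eqref{eq:stall} yields
\begin{equation}\label{eq:upper}
\EE\,\Sigma\leq(s^2+N)m\leq4m^2.
\end{equation}

Fewer than $q^d$ hyperplanes of $U$ contain $K$, and each contains $X_N$ with probability at most $q^{-N}$. So $X_N+K\neq U$ with probability at most $1/4$. The conclusion of Lemma \ref{lem:growth} also fails with probability at most $1/4$, because $2mg+2s\leq3x^7$ and $sD/4\geq3x^8/2$. Assume that neither failure occurs, which has probability at least $1/2$.

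By \eqref{eq:sums} we have $\sum_i\dim A_i\geq D^2$, and at most $D/g$ indices satisfy $\partial A_i>g$. Discarding these indices and those with $i\leq s$ leaves a total dimension of at least
$$D^2-mD/g-sm\geq D^2/2.$$
Every $A_i$ lies in the space $B$ of Lemma \ref{lem:relations}, and so satisfies \eqref{eq:expands}. Thus Lemma \ref{lem:growth} applies to all the remaining $A_i$, and
$$\Sigma\geq\frac{sD}{8m}\cdot\frac{D^2}{2}\geq\frac{216}{16}\,m^2.$$
Therefore $\EE\,\Sigma>6m^2$, which contradicts \eqref{eq:upper}.
\end{proof}

\begin{corollary}\label{cor:dimension}
Let $k(q,m)$ be the largest dimension of an $\Fm$-linear rank-metric intersecting code of any length. Then
$$\left\lfloor\frac{m+1}{2}\right\rfloor\leq k(q,m)\leq\frac m2+13m^{5/6}.$$
In particular, $k(q,m)/m$ tends to $1/2$ as $m\to\infty$, uniformly in $q$.
\end{corollary}

\begin{proof}
The upper bound follows from $2d(m-d)\leq m^2/2$. The lower bound is from \cite{BBMS}: for $2k\leq m+1$, a Gabidulin code with parameters $[m,k,m-k+1]_{q^m/q}$ has minimum distance greater than half its length, and so it is intersecting.
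\end{proof}

\begin{remark}
In the language of \cite[Section 6]{BBMS}, the largest linear $2$-rank-frameproof code over $\Fm$ has $q^{(1/2+o(1))m^2}$ codewords. Allowing lengths beyond $m$ brings no first-order gain over Gabidulin codes.
\end{remark}

\section{Bounds on the length}\label{sec:length}

Theorem \ref{thm:dimension} already restricts the length, over every base field.

\begin{corollary}\label{cor:length}
A nondegenerate $\nkdm$ rank-metric intersecting code satisfies
$$n\leq\frac{3m+\sqrt{m^2-2km+26m^{11/6}}}{2}.$$
\end{corollary}

\begin{proof}
Theorem \ref{thm:dimension} can be rewritten as $(2d-m)^2\leq m^2-2km+26m^{11/6}$. Moreover $n\leq m+d$, by Lemma \ref{lem:basic}(3) if $k\geq2$, and trivially if $k=1$.
\end{proof}

\begin{remark}
If $k/m\to\kappa\in(0,1/2]$ as $m\to\infty$, this gives $n/m\leq\frac12(3+\sqrt{1-2\kappa})+o(1)$. The bound $1+\sqrt{1-\kappa}+o(1)$ coming from \eqref{eq:BPZ} is strictly weaker for every such $\kappa$.
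\end{remark}

When $k$ is small compared with $m$, the error term is too large and we argue differently. We need two lemmas. The first is a standard consequence of B\'ezout's theorem.

\begin{lemma}\label{lem:bezout}
Consider finitely many polynomials over $\Fq$, in $M$ variables and of degree at most $\delta$, where $\delta\geq1$. For every real $\tau$, at most $16\,\delta^Mq^\tau$ of their common zeros in $\Fq^M$ have a Jacobian matrix whose kernel has dimension at most $\tau$.
\end{lemma}

\begin{proof}
We may assume that $\tau$ is an integer with $0\leq\tau\leq M$. Define $\Phi\colon\Fq^M\to\Fq^M$ by taking $M-\tau$ random linear combinations of the polynomials and $\tau$ random linear forms. At each of the zeros in question, the Jacobian matrix of $\Phi$ is invertible with probability at least $\prod_{i\geq1}(1-q^{-i})^2>1/16$. Fix a $\Phi$ for which this happens at a sixteenth of them or more. These points lie in at most $q^\tau$ fibres of $\Phi$. By B\'ezout's theorem, each fibre has at most $\delta^M$ isolated points over the algebraic closure.
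\end{proof}

\begin{definition}
A nonzero subspace $Y$ of an $\Fm$-vector space is \emph{cyclic} if $\sum_j\lambda_ju_j=0$ for some basis $u_1,\dots,u_\rho$ of $Y$ and some $\Fq$-linearly independent $\lambda_1,\dots,\lambda_\rho\in\Fm$.
\end{definition}

The $\Fm$-span of a cyclic subspace of dimension $\rho$ has $\Fm$-dimension less than $\rho$. The second lemma bounds the space of first-order deformations of this span.

\begin{lemma}\label{lem:tangent}
Let $\bar V$ be a quotient of $V$ by an $\Fm$-subspace, and let $\bar U$ be the image of $U$. Let $Y\subseteq\bar U$ be cyclic with $\dim Y\leq r$, and put $W=\Fm Y$ and $h=\dim_{\Fm}W$. Let $\tilde U$ be the image of $\bar U$ in $\tilde V=\bar V/W$, and put $\Delta=r\dim\tilde U-\dim\tilde V$. Then the space $\mH$ of $\Fm$-linear maps $\varphi\colon W\to\tilde V$ with $\varphi(Y)\subseteq\tilde U$ satisfies
$$\dim\mH\leq\frac{2h\Delta}{r-1}.$$
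\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(1), for every $r$-dimensional $E\subseteq\Fm$ the relations in $E\otimes\tilde U$ form a space of dimension exactly $\Delta$.

Let $A\subseteq\Fm$ have dimension $f+1$, where $1\leq f<r$, and put $j=\lfloor r/(f+1)\rfloor$. If $\dim E'+\dim A\leq m$, then $E'\cap\mu A=\{0\}$ for some $\mu\neq0$, since fewer than $q^m-1$ elements are quotients of a nonzero element of $E'$ by one of $A$. So some $r$-dimensional $E$ contains a direct sum of $j$ nonzero multiples of $A$. Hence the relations in $A\otimes\tilde U$ form a space of dimension at most
\begin{equation}\label{eq:translates}
\frac{\Delta}{j}\leq\frac{2f\Delta}{r-1},
\end{equation}
where we used $r-1\leq(j+1)(f+1)-2\leq2jf$.

We build a chain of $\Fm$-subspaces $\{0\}=W_0\subset W_1\subset\cdots$ ending at $W$. Suppose that $W_{i-1}\neq W$, and let $Y'$ be the image of $Y$ in $W/W_{i-1}$. Since $Y$ is cyclic and $Y'\neq\{0\}$, there is a nonzero relation in $\Fm\otimes Y'$. Choose one, say $\sum_{l=0}^{f_i}\beta_l\otimes v_l$, with as few terms as possible. Then $f_i\geq1$, the $\beta_l$ are $\Fq$-linearly independent, and the $v_l$ span an $\Fm$-space of dimension $f_i$. Call this space $W_i/W_{i-1}$, and note that $f_i\leq h<r$.

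If $\varphi\in\mH$ vanishes on $W_{i-1}$, then $\sum_l\beta_l\otimes\varphi(v_l)$ is a relation in $\langle\beta_0,\dots,\beta_{f_i}\rangle_{\Fq}\otimes\tilde U$, and it determines $\varphi$ on $W_i$. By \eqref{eq:translates}, step $i$ contributes at most $2f_i\Delta/(r-1)$ to $\dim\mH$. The claim follows from $\sum_if_i=h$.
\end{proof}

\begin{theorem}\label{thm:length}
Let $k\geq2$ and $q\geq k^{3k^2}$. A nondegenerate $\nkdm$ rank-metric intersecting code satisfies
$$k<\frac32(m-d+1)+(m+d-n)+1,$$
and consequently
$$n\leq2m-\frac{2k}{3}+1.$$
\end{theorem}

\begin{proof}
Put $b=m+d-n$, so that $b\geq1$ and $\dim K=m-b$. The first inequality reads $2k\leq3r+2b+1$. It implies the second, because $3(2m-n)=3r+3b-3\geq3r+2b-2$. Suppose then that
\begin{equation}\label{eq:assume}
k\geq\frac32r+b+1.
\end{equation}
From $km\leq rn<2rm$ we get $k<2r$. Hence $b+1<r<k\leq m$ and $k\geq10$. We shall find a codeword contradicting Lemma \ref{lem:basic}(3).

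\medskip

\emph{Step 1: removing the dense part of $U$.} Choose an $\Fm$-subspace $V_0\subseteq V$ maximizing
$$\dim(U\cap V_0)-\frac{2m}{r}\dim_{\Fm}V_0.$$
This quantity is negative for $V$ and zero for $\{0\}$, so $V_0$ lies in a hyperplane. Put $U_0=U\cap V_0$, $y=\dim U_0$ and $m_1=m-y$. Then $y\leq n-d$, that is, $m_1\geq b$. Let $\bar U$ be the image of $U$ in $\bar V=V/V_0$. By maximality,
\begin{equation}\label{eq:dense}
\dim V_0\leq\frac{ry}{2},\qquad\text{and}\qquad\dim(\bar U\cap W)\leq\frac{2m}{r}\dim_{\Fm}W
\end{equation}
for every $\Fm$-subspace $W\subseteq\bar V$.

\medskip

\emph{Step 2: counting cyclic subspaces.} Say that a cyclic subspace $Y\subseteq\bar U$ has \emph{type} $(\rho,h)$ if $\dim Y=\rho$ and $\dim_{\Fm}\Fm Y=h$. We claim that, for $1\leq h<\rho\leq b+1$,
\begin{equation}\label{eq:count}
\big|\{(Y,u):Y\text{ of type }(\rho,h),\ u\in Y\setminus\{0\}\}\big|\leq\frac{q^{hm_1-b\rho}}{4k^2}.
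\end{equation}
Let $Y$ have this type, use the notation of Lemma \ref{lem:tangent}, and put $w=\dim(\bar U\cap W)\geq\rho$. By \eqref{eq:assume}, \eqref{eq:dense} and $n\leq2m$,
$$\Delta=r(n-y-w)-(km-\dim V_0-hm)\leq\frac{rm_1}{2}-rw-(b+1-h)m.$$
In particular $2\Delta\leq(r-1)m$, so that $2\Delta/(r-1)\leq(2\Delta+m)/r$. Lemma \ref{lem:tangent} and the bound $w\leq2hm/r$ from \eqref{eq:dense} now give
$$\dim\mH\leq hm_1-2hw-(b-h)\frac{2hm}{r}-\frac{hm}{r}\leq hm_1-(b+1)w-\frac mk.$$

View $(u_1,\dots,u_\rho)\in\bar U^\rho$ as a matrix over $\Fm$ with columns in $\bar V$. Expand its minors of order $h+1$ in a basis of $\Fm$ over $\Fq$. We obtain polynomials over $\Fq$, of degree at most $k$ and in at most $2km$ variables, which vanish at every ordered basis of $Y$. At a matrix of rank exactly $h$, the differentials of these minors vanish precisely on the matrices that send its kernel into its image. So, at a basis of $Y$, the kernel of the Jacobian matrix consists of the tuples $(v_1,\dots,v_\rho)\in\bar U^\rho$ for which $u_j\mapsto v_j+W$ extends to an element of $\mH$. Its dimension is
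$$\rho w+\dim\mH\leq hm_1-(b+1-\rho)\rho-\frac mk.$$
We apply Lemma \ref{lem:bezout} with this value of $\tau$. Each nonzero $u\in Y$ is the first vector of at least $q^{\rho(\rho-1)}/4$ ordered bases of $Y$. Hence the left-hand side of \eqref{eq:count} is at most
$$64\,k^{2km}q^{-m/k}\,q^{hm_1-b\rho}\leq64\,k^{-km}\,q^{hm_1-b\rho},$$
which proves the claim.

\medskip

\emph{Step 3: choosing the image of the codeword.} By Lemma \ref{lem:basic}(2), some $c_0\in\C$ is injective on $U_0$. Then $E_1=c_0(U_0)^\perp$ has dimension $m_1$. Let $E$ be a uniform $b$-dimensional subspace of $E_1$. It contains $j$ given linearly independent elements with probability at most $q^{-(m_1-b)j}$.

A nonzero relation in $E\otimes\bar U$, written with as few terms as possible, determines a cyclic subspace $Y$ of some type $(\rho,h)$ with $\rho\leq b$. Once $Y$ and a basis of it are fixed, the $\rho$ coefficients are linearly independent elements of $E_1$. There are at most $q^{m_1(\rho-h)}$ possibilities for them, since $h$ of them are determined by the others. By \eqref{eq:count}, the expected number of nonzero relations in $E\otimes\bar U$ is at most
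$$\sum_{\rho,h}\frac{q^{hm_1-b\rho}}{4k^2}\;q^{m_1(\rho-h)}\,q^{-(m_1-b)\rho}\leq\frac14.$$

Call a pair $(u,\lambda+E)$ \emph{bad} if $u\in\bar U\setminus\{0\}$, $\lambda\in\Fm\setminus E$ and $\lambda u\in E\bar U$. For a bad pair, take $Y\subseteq\bar U$ of minimal dimension with $u\in Y$ and $\lambda u\in EY$. Let $u,u_2,\dots,u_\rho$ be a basis of $Y$, fixed in advance for each $(Y,u)$. Then
$$\lambda'u+\lambda_2u_2+\dots+\lambda_\rho u_\rho=0,\qquad\lambda'\in\lambda+E,\quad\lambda_2,\dots,\lambda_\rho\in E.$$
By minimality, $\lambda_2,\dots,\lambda_\rho$ are linearly independent. As $\lambda'\notin E$, the subspace $Y$ is cyclic, of some type $(\rho,h)$ with $\rho\leq b+1$. The bad pair is determined by $(Y,u)$ and $(\lambda_2,\dots,\lambda_\rho)$. Modulo $\Fm u$, the vectors $u_2,\dots,u_\rho$ span an $\Fm$-space of dimension $h-1$, so there are at most $q^{m_1(\rho-h)}$ possible tuples in $E_1^{\rho-1}$. The expected number of bad pairs is thus at most
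$$\sum_{\rho,h}\frac{q^{hm_1-b\rho}}{4k^2}\;q^{m_1(\rho-h)}\,q^{-(m_1-b)(\rho-1)}\leq\frac{q^{m_1-b}}{4}.$$
By Markov's inequality, we can fix $E$ so that $E\otimes\bar U$ contains no nonzero relation and there are at most $q^{m_1-b}$ bad pairs.

\medskip

\emph{Step 4: choosing the codeword.} Let $\mD$ be the set of codewords $c$ that agree with $c_0$ on $V_0$ and satisfy $c(U)\subseteq E^\perp$. Since $E\subseteq E_1$, the bilinear form $(\lambda,u)\mapsto\Tr(\lambda c_0(u))$ on $E\times U$ induces a linear form on $E\otimes\bar U$. This space embeds in $\bar V$, so the form extends to $\Tr\circ c_1$ for some codeword $c_1$ vanishing on $V_0$. Then $c_0-c_1\in\mD$. By \eqref{eq:trace}, $\mD$ is therefore a coset of the annihilator of $E\bar U$ in the dual of $\bar V$.

Choose $c\in\mD$ uniformly, and let $u\in K\setminus U_0$ have image $\bar u\in\bar U$. Then $c(u)$ is uniform on a coset of $\Lambda^\perp$, where $\Lambda=\{\lambda\in\Fm:\lambda\bar u\in E\bar U\}$. So $c(u)=0$ with probability at most $q^{b-m}|\Lambda/E|$. Here $|\Lambda/E|-1$ is the number of bad pairs with first entry $\bar u$, and each $\bar u$ has $q^y$ preimages in $U$. Hence the expected number of zeros of $c$ in $K\setminus U_0$ is at most
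$$q^{b-m}\big(q^{m-b}+q^y\,q^{m_1-b}\big)=2.$$
The number of such zeros is a multiple of $q-1>2$, so some $c\in\mD$ has none. This $c$ is also injective on $U_0$, and therefore on $K$. Since $\dim K=m-b=\dim E^\perp>0$, we get $c\neq0$ and $c(K)=E^\perp=c(U)$. This contradicts Lemma \ref{lem:basic}(3).
\end{proof}

An intersecting code need not satisfy $2d>n$; see \cite{BBMS}. Our results suggest that it may nevertheless obey the Singleton bound for the distance $\lfloor n/2\rfloor+1$.

\begin{question}\label{q:singleton}
Does every nondegenerate $\nkdm$ rank-metric intersecting code with $n\geq m$ satisfy
$$km\leq n\big(m-\lfloor n/2\rfloor\big)\,?$$
\end{question}

A positive answer would give $k(q,m)=\lfloor(m+1)/2\rfloor$ and $n\leq2m-k$, for every $q$.

\end{document}
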